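\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb R^3_+}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\harm}{\mathrm{harm}}
\newcommand{\Helm}{\mathrm{H}}
\newcommand{\lec}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
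\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Global existence for multiscale data]{Global weak solutions of the Navier-Stokes equations for multiscale initial data in half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global-in-time local energy solutions of the Navier-Stokes equations in $\HH$, and in $\RR^3$, for initial data in a space built on dyadic cubes of all sizes. The space contains the decaying uniformly locally square integrable data as well as the data with energy $o(R^2)$ in $B_R$, and it goes past the $R^2$ threshold: it is enough that $\int_2^{|x|}\|u_0\|_{L^2(B(x,r))}^{-1}\,dr\to\infty$ as $|x|\to\infty$. In particular, every datum with bounded energy per unit area of the boundary is allowed, without horizontal decay, periodicity, or smallness. The proof rests on an a~priori estimate in which the cutoff function solves a branched transport problem. We also show that in $\RR^3$ the decay built into the space cannot be dropped: for every $\delta>0$ there is a smooth datum with energy at most $\delta R^2$ in $B_R$ that has no global solution in the class considered.
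\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec01}

We study the three-dimensional incompressible Navier-Stokes equations
\begin{equation}\label{NSE}
\p_tu-\Delta u+u\cdot\na u+\na p=0,\qquad \na\cdot u=0,\qquad u(x,0)=u_0(x),
\end{equation}
in $\Omega=\HH=\{x_3>0\}$ with $u=0$ on $\p\Omega$. The easier case $\Omega=\RR^3$ is treated at the same time. Functions on $\Omega$ are extended by zero. We call $u_0\in L^2_\loc(\overline\Omega)$ divergence-free if its extension is, so that its normal component vanishes on $\p\Omega$.

For finite energy data, global weak solutions go back to Leray \cite{Le} and Hopf \cite{Ho}. Two main extensions to infinite energy are known. The first, due to Lemari\'e-Rieusset \cite{LR1} (see also \cite{KS}), covers the closure $E^2$ of the compactly supported functions in $L^2_\uloc$. It was carried over to $\HH$ by Maekawa, Miura, and Prange \cite{MMP1,MMP2}. The second covers the space $\mathring M^{2,2}$ of data with
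\begin{equation}\label{oR2}
\int_{B_R}|u_0|^2=o(R^2),\qquad R\to\infty .
\end{equation}
In $\RR^3$ it is due to Bradshaw, Kukavica, and Tsai \cite{BKT}, with related results in \cite{BT,FL,Ch}. In $\HH$ it is the main theorem of Bradshaw, Kukavica, and O\.za\'nski \cite{BKO}. More recently, Bradshaw, Chernobai, and Tsai \cite{BCT} studied spaces on $\RR^3$ intermediate between $E^2$ and $\mathring M^{2,2}$, obtaining global solutions under conditions that imply \eqref{oR2}. Lemari\'e-Rieusset \cite{LR2} used Calder\'on's splitting \cite{Ca} to treat weighted $L^p(\RR^3)$ spaces contained in $E^2+\mathring M^{2,2}$. Kwon and Tsai \cite{KT} allow data on $\RR^3$ for which only the local oscillation decays.

None of these results applies to a general layer of unit eddies along the boundary,
\begin{equation}\label{layer}
u_0(x)=\sum_{j\in\ZZ^2}c_j\,w\bigl(x-(j,0)\bigr),\qquad 1\le|c_j|\le2,
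\end{equation}
where $w\neq0$ is divergence-free and supported in the unit cube. Its energy in $B_R$ is of order $R^2$, and it does not belong to $E^2+\mathring M^{2,2}$. Our goal is a global existence theorem that covers $E^2+\mathring M^{2,2}$, the data \eqref{layer}, and much larger data. We first specify the notion of solution.

\begin{Definition}[Local energy solutions]\label{D01}
A vector field $u$ is a local energy solution of \eqref{NSE} on $\Omega\times[0,T]$ if:
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2_\loc(\overline\Omega))\cap L^2(0,T;H^1_\loc(\overline\Omega))$ and $u=0$ on $\p\Omega$,
\item the equations hold in the sense of distributions for some $p\in L^1(0,T;L^2_\loc(\overline\Omega))$,
\item $u(t)\to u_0$ in $L^2_\loc(\overline\Omega)$ as $t\to0_+$,
\item for every non-negative $\phi\in C_c^\infty(\overline\Omega\times(0,T))$,
\[
2\iint|\na u|^2\phi\le\iint|u|^2(\p_t\phi+\Delta\phi)+\iint(|u|^2+2p)\,u\cdot\na\phi ,
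\]
\item $t\mapsto u(t)$ is weakly continuous in $L^2_\loc(\overline\Omega)$,
\item up to a function of time, $p$ is given by the pressure expansion \eqref{expansion} below, with $F=u\otimes u$.
\end{enumerate}
The solution is global if this holds for every $T<\infty$.
\end{Definition}

This follows \cite{KS,BKO}, except for the form of the expansion in (6). As in \cite{MMP1,BKO}, it is the Stokes pressure generated by $u_0$ and $u\otimes u$, and so it excludes parasitic solutions. We arrange it by scales rather than into near and far fields.

Let $\DD$ be the family of half-open dyadic cubes $Q\subset\RR^3$ with side-length $\ell(Q)\ge1$. For an integer $n\ge0$, set
\[
\QQ_n=\{Q\in\DD:\ \ell(Q)\le2^n\text{ or }0\notin\overline Q\}.
\]

\begin{Definition}\label{D02}
We denote by $\|f\|_{Y_n}$ the infimum of all $M$ for which
\[
|f|\le\sum_{Q\in\QQ_n}f_Q,\qquad f_Q=0\text{ outside }Q,\qquad \|f_Q\|_{L^2}\le M\,\ell(Q).
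\]
We set $Y=Y_0$, we denote by $\mathring Y$ the closure in $Y$ of the compactly supported functions, and we write $d(f)=\dist_Y(f,\mathring Y)$.
\end{Definition}

The norms $\|\cdot\|_{Y_n}$ are equivalent and decrease with $n$. Using only unit cubes gives $L^2_\uloc\subset Y$. Using only the maximal cubes of $\QQ_0$ gives $M^{2,2}\subset Y$, where $M^{2,2}$ is defined by \eqref{oR2} with $O(R^2)$ in place of $o(R^2)$. The gain in Definition~\ref{D02} comes from using all sizes at the same point. We write
\[
\NN_{n,T}(u)=\sup_{0\le t\le T}\|u(t)\|_{Y_n}+\Bigl\|\Bigl(\int_0^T|\na u|^2\,dt\Bigr)^{1/2}\Bigr\|_{Y_n},
\]
and we say that a solution is \emph{of class $Y$} if $\NN_{0,T}(u)<\infty$ on each interval $[0,T]$ where it is defined.

\begin{Theorem}[Global existence]\label{T01}
Let $\Omega=\HH$ or $\RR^3$. Every divergence-free $u_0\in\mathring Y$ gives rise to a global local energy solution of class $Y$. If $u_0\in Y$ and $d=d(u_0)>0$, such a solution exists on $[0,T]$ with $T=c\min\{d^{-2},d^{-4}\}$, where $c>0$ is an absolute constant.
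\end{Theorem}

The space $\mathring Y$ contains $E^2+\mathring M^{2,2}$, and hence the data of \cite{LR1,MMP1,BKT,BKO,LR2}. It also contains all the spaces $\mathring F^2_{\alpha,\lambda}$, $0\le\alpha\le1$, $0\le\lambda\le2$, of \cite{BCT}, without the extra condition imposed there for global existence; to see this, use cubes of side about $\jb x^\alpha$ near $x$. It does not contain the constants, which \cite{KT} allows. The following criterion is easy to check.

\begin{Corollary}\label{C01}
A divergence-free $u_0\in L^2_\loc(\overline\Omega)$ gives rise to a global local energy solution whenever
\begin{equation}\label{osgood}
\lim_{|x|\to\infty}\int_2^{|x|}\frac{dr}{\|u_0\|_{L^2(B(x,r))}}=\infty .
\end{equation}
\end{Corollary}

Condition \eqref{osgood} holds in $E^2$ because of the small radii, and in $\mathring M^{2,2}$ because of the radii comparable to $|x|$. The intermediate radii give new cases. For example, each of the conditions
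\[
\sup_x\int_{B(x,r)}|u_0|^2\le Cr^2\log^2r\quad(r\ge2),\qquad\qquad
\int_{\{y:\,|y'-x'|<1\}}|u_0|^2\,dy=o(\log^2|x'|)\quad(|x'|\to\infty)
\]
is sufficient, the latter if the integrals are locally bounded in $x'$. Here $x=(x',x_3)$. In particular, \eqref{layer} is allowed, even with $c_j=o(\log|j|)$.

The main step is an a~priori bound for Leray's regularization
\begin{equation}\label{reg}
\p_tu-\Delta u+v\cdot\na u+\na p=0,\qquad\na\cdot u=0,\qquad u|_{\p\Omega}=0,\qquad v(x)=(\varrho_\epsilon*u)(x-2\epsilon e_3),
\end{equation}
where $\varrho_\epsilon$ is a standard mollifier supported in $B_\epsilon$ and $0<\epsilon\le1/4$. We always consider \eqref{reg} with divergence-free $u_0\in C_c^\infty(\Omega)$. The drift $v$ is divergence-free, and it and its derivatives are bounded in terms of $\|u\|_{L^2}$ and $\epsilon$. So maximal $L^2$ regularity for the Stokes system \cite{So} and the energy equality give a unique global solution with $u,\p_tu,\na^2u,\na p\in L^2(\Omega\times(0,T))$ for all $T$.

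\begin{Theorem}[A priori bound]\label{T02}
There are absolute constants $\epsilon_0,T_0,C>0$ such that, for every $n\ge0$, a solution of \eqref{reg} with $\|u_0\|_{Y_n}\le\epsilon_0$ satisfies $\NN_{n,T_0}(u)\le C\|u_0\|_{Y_n}$.
\end{Theorem}

A fixed family of cutoff functions does not seem to give this bound. The local energy inequality allows an amount $m$ of energy in a unit cube to move with speed about $\sqrt m$, while dissipating about $\sqrt m$ per unit length. This is the cost function of branched transport \cite{Xi} with exponent $1/2$. We show that the norm of $Y_n$ is equivalent to a supremum over weights attached to transport networks, and we test the energy equality with a maximizing weight. The reciprocal of that weight is a discrete analogue of Santambrogio's landscape function \cite{Sa}, and we use his idea of deriving its regularity from rerouting.

Finally, we show that $\mathring Y$ cannot be replaced by $Y$ in the first part of Theorem~\ref{T01}, at least in $\RR^3$. The same example shows that $o(R^2)$ cannot be replaced by $O(R^2)$ in the theorem of \cite{BKT}.

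\begin{Theorem}[Nonexistence without decay]\label{T03}
Let $\Omega=\RR^3$. For every $\delta>0$ there is a smooth divergence-free $u_0$, with $\int_{B_R}|u_0|^2\le\delta R^2$ for all $R>0$, for which there is no local energy solution of class $Y$ on $[0,C\delta^{-2}]$. Here $C$ is an absolute constant.
\end{Theorem}

Since $d(u_0)\lec\delta^{1/2}$ in this example, the exponent $-4$ in Theorem~\ref{T01} is optimal in $\RR^3$. The datum is a sequence of ever faster vortex rings aimed at the origin. We do not prove a half-space version of Theorem~\ref{T03}, and global existence for arbitrary $u_0\in L^2_\uloc$ remains open.

Section~\ref{sec02} is devoted to the pressure. Section~\ref{sec03} introduces the networks and proves a discrete transport estimate, from which Theorem~\ref{T02} is deduced in Section~\ref{sec04}. Section~\ref{sec05} deals with the passage to the limit. Theorem~\ref{T01} and Corollary~\ref{C01} are proved in Section~\ref{sec06}, and Theorem~\ref{T03} in Section~\ref{sec07}.

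\subsection*{Notation}
From now on $r$ is an integer power of $2$. For $y\in\ZZ^3$ we set $I_y=y+[0,1)^3$. The lower corner of $Q$ is $x_Q$, and $jQ$ is its concentric dilate. For a function $a$ on $\ZZ^3$ we write $a(E)=\sum_{y\in E\cap\ZZ^3}a(y)$ and
\[
a^*(Q)=\sum_{m\in\ZZ^3}\jb m^{-10}a\bigl(Q+\ell(Q)m\bigr).
\]
If $N_r(E)$ is the number of cubes in $\QQ_0$ of side $r$ that meet a set $E$, then Definition~\ref{D02} gives $\|f\|_{L^2(E)}\le\|f\|_Y\sum_rrN_r(E)^{1/2}$. In particular, for $\rho\ge1$,
\begin{equation}\label{growth}
\|f\|_{L^2(I_y)}\lec\jb y\|f\|_Y,\qquad \|f\|_{L^2(B_\rho)}\lec\rho^{3/2}\|f\|_Y,\qquad
\|f\|_{L^2(\{|x'|\le\sqrt\rho,\ |x_3|\le3\rho\})}\lec\rho\|f\|_Y .
\end{equation}

\section{Pressure formula and estimates}\label{sec02}

We work in $\HH$. In $\RR^3$ one omits the reflection and the harmonic pressure. Let $F$ be a tensor field, with $(\dv F)_i=\p_jF_{ij}$. Extend it to $\tilde F$ on $\RR^3$, oddly in $x_3$ if exactly one index equals $3$ and evenly otherwise. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. The pieces of the Helmholtz pressure are
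\[
p_{\Helm,r}=\p_i\p_j\Gamma_r*\tilde F_{ij},\qquad \Gamma_1=\frac{\chi(x)}{4\pi|x|},\qquad\Gamma_r=\frac{\chi(x/r)-\chi(2x/r)}{4\pi|x|}\quad(r\ge2).
\]

For the harmonic pressure we use Ukai's unknown \cite{Uk}. Let $D=-i\na'$ and $WU=U_3-|D|^{-1}\na'\cdot U'$. Set
\[
G=\p_3m_0(D)F+m_1(D)F+\int_{x_3}^\infty e^{-(z-x_3)|D|}m_2(D)F(\cdot,z)\,dz ,
\]
where, with summation over $a,b\in\{1,2\}$,
\begin{gather*}
m_0(\xi)F=\frac{i\xi_a}{|\xi|}F_{a3},\qquad m_1(\xi)F=|\xi|F_{33}+i\xi_aF_{a3}-\frac{\xi_a\xi_b}{|\xi|}F_{ab},\\
m_2(\xi)F=-|\xi|^2F_{33}-i|\xi|\xi_a(F_{a3}+F_{3a})+\xi_a\xi_bF_{ab}.
\end{gather*}
Let $k(t,z)=z(4\pi t^3)^{-1/2}e^{-z^2/4t}$. Take a smooth $\varphi$ supported in $1/2\le|\xi|\le2$ with $\sum_r\varphi(r\xi)=1$ for $\xi\ne0$. For every $r\in2^\ZZ$, define
\begin{equation}\label{pharm}
p_{\harm,r}=-\varphi(rD)e^{-x_3|D|}\int_0^\infty\Bigl(k(t,z)e^{t\Delta'}Wu_0(\cdot,z)+\int_0^tk(t-s,z)e^{(t-s)\Delta'}G(\cdot,z,s)\,ds\Bigr)dz ,
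\end{equation}
where the derivative $\p_3$ in $G$ is moved onto $k$. We set $p_1=p_{\Helm,1}+\sum_{r\le1}p_{\harm,r}$, and $p_r=p_{\Helm,r}+p_{\harm,r}$ for $r\ge2$. The pressure expansion is
\begin{equation}\label{expansion}
p(x,t)=p_1(x,t)+\sum_{r\ge2}\bigl(p_r(x,t)-p_r(0,t)\bigr),
\end{equation}
with all series converging in $L^1(0,T;L^2_\loc(\overline\Omega))$.

In the rest of this section $u$ solves \eqref{reg} and $F_{ij}=u_iv_j$. Note that $F=0$ for $x_3\le\epsilon$.

\begin{Lemma}[Pressure formula]\label{L01}
For a.e.\ $t$ we have $\na p=\sum_{r\ge1}\na p_r$ in $L^2$. Moreover, for any $\Lambda\ge0$, the right side of \eqref{pharm} is unchanged if $k(t,z)$ is replaced by $e^{-\Lambda t}k(t,z)$ and $G$ by $G+\Lambda Wu$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
The function $p_\Helm=\sum_rp_{\Helm,r}=(-\Delta)^{-1}\p_i\p_j\tilde F_{ij}$ is even in $x_3$. The difference $p_\harm=p-p_\Helm$ is harmonic with gradient in $L^2$. So, up to a constant, $p_\harm=e^{-x_3|D|}P$ for some $P$, and $W\na p_\harm=0$.

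The field $\Delta u-\na p_\harm=\p_tu+\dv F+\na p_\Helm$ is divergence-free with zero normal trace. Since $\p_3u_3=-\na'\cdot u'$, this says that $|D|P=\na'\cdot\p_3u'$ on the boundary. Equivalently, $P=-\p_3Wu|_{x_3=0}$.

Next,
\[
W\na p_\Helm=(\p_3+|D|)p_\Helm=\int_{x_3}^\infty e^{-(z-x_3)|D|}\p_i\p_jF_{ij}(\cdot,z)\,dz .
\]
Integrating by parts in $z$ gives $-W(\dv F+\na p_\Helm)=G$. Therefore
\[
(\p_t+\Lambda-\Delta)Wu=G+\Lambda Wu,\qquad Wu|_{x_3=0}=0 .
\]
The normal derivative at $0$ of the Dirichlet heat kernel of the half-line is $k$. By Duhamel's formula, both versions of \eqref{pharm} equal $\varphi(rD)e^{-x_3|D|}P$.
\end{proof}

The damping $\Lambda$ confines the nonlinear part of \eqref{pharm} to a thin boundary layer. We use it to gain a power of $r$ at large scales. For $T>0$ and $0<\kappa\le1$, set
\begin{equation}\label{beta}
E(y)=\int_{I_y}|u_0|^2+\int_0^T\!\!\int_{I_y}(|u|^2+|\na u|^2),\qquad \beta(y)=\kappa^{-1}E(y)+\kappa T^{1/4},\qquad y\in\ZZ^3 .
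\end{equation}

\begin{Lemma}[Pressure estimates]\label{L02}
For every unit cube $I\in\DD$ and $r\le1$,
\begin{equation}\label{near}
\int_0^T\|p_{\Helm,1}\|_{L^2(I\cap\Omega)}\,dt\lec\beta^*(I),\qquad\int_0^T\|p_{\harm,r}\|_{L^2(I\cap\Omega)}\,dt\lec r^{1/2}\beta^*(I).
\end{equation}
For every $Q\in\DD$ with $\ell(Q)=r\ge2$,
\begin{equation}\label{far}
\int_0^T\sup_{3Q\cap\Omega}\bigl(|\na p_r|+r^{-1}|p_r|\bigr)\,dt\lec r^{-19/6}\beta^*(Q).
\end{equation}
The constants depend only on an upper bound for $T$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
\emph{Step 1. The Helmholtz pressure.} Let $H=(1+x_3^{-2})|F|$ in $\HH$, and $H=|F|$ if $\Omega=\RR^3$. The Hardy and Sobolev inequalities, applied to $u$ and $v$, give
\begin{equation}\label{hardy}
\|H\|_{L^1(I_y)}+\|F\|_{L^2(I_y)}\lec\|u\|_{H^1(3I_y)}^2 .
\end{equation}
The kernel $\p_i\p_j\Gamma_1$ is supported in $B_1$ and acts boundedly on $L^2$, which gives the first bound in \eqref{near}. For $r\ge2$ we have $|p_{\Helm,r}|+r|\na p_{\Helm,r}|\lec r^{-3}\int_{B(x,r)}|F|$, which is better than \eqref{far}.

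\emph{Step 2. Kernel bounds.} Since $m_j$ is homogeneous of degree $j$, the kernel of $\varphi(rD)m_j(D)e^{-a|D|}e^{t\Delta'}$ is bounded, for $a,t\ge0$, by
\[
Cr^{-2-j}\jb{x'/r}^{-20}e^{-a/8r}e^{-t/8r^2}.
\]
Each further derivative gives a factor $r^{-1}$. Let $\Lambda\ge0$, and put $\delta=(\Lambda+r^{-2})^{-1/2}$ and $w(x,y)=\jb{(x'-y')/r}^{-20}e^{-x_3/8r}$. By Lemma~\ref{L01},
\begin{equation}\label{A123}
|p_{\harm,r}|+r|\na p_{\harm,r}|\lec r^{-2}(A_1+A_2+A_3),
\end{equation}
where
\begin{gather*}
A_1=\int_0^t\!\!\int w\,h(t-s,y_3)|F(y,s)|\,dy\,ds,\qquad A_2=\int w\,e^{-t/8\delta^2}k(t,y_3)|u_0(y)|\,dy,\\
A_3=\Lambda\int_0^t\!\!\int w\,k(t-s,y_3)|u(y,s)|\,dy\,ds,\\
h(t,z)=e^{-t/8\delta^2}\Bigl(|\p_zk(t,z)|+r^{-1}k(t,z)+r^{-2}\int_0^zk(t,z')e^{-(z-z')/8r}\,dz'\Bigr).
\end{gather*}
We have $\int_0^\infty e^{-a^2t}k(t,z)\,dt=e^{-az}$ and $|\p_zk(t,z)|\lec z^{-1}k(2t,z)$. As $\delta\le r$, it follows that
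\begin{equation}\label{hint}
\int_0^\infty h(t,z)\,dt\lec z^{-1}e^{-cz/\delta}+r^{-1}e^{-cz/r}.
\end{equation}
We choose $\Lambda=0$ for $r\le1$, and $\Lambda=r^{1/3}$ for $r\ge2$.

\emph{Step 3. The term $A_1$.} Since $|F|\le\min\{1,y_3^2\}H$, the bound \eqref{hint} gives, with a smaller $c$,
\[
|F(y,s)|\int_0^\infty h(t,y_3)\,dt\lec\min\{r,r^{-1/6}\}\,e^{-cy_3/r}H(y,s).
\]
Also $w(x,y)e^{-cy_3/r}\lec\jb{(x-y)/r}^{-20}$. For $r\ge2$, these bounds and \eqref{hardy} yield $\int_0^T\sup_{3Q}A_1\,dt\lec r^{-1/6}\beta^*(Q)$. For $r\le1$ we use Minkowski's inequality and
\[
\|\jb{(\cdot-y)/r}^{-20}\|_{L^2(I)}\lec r^{3/2}\jb{x_I-y}^{-20}
\]
to get $\int_0^T\|A_1\|_{L^2(I)}\,dt\lec r^{5/2}\beta^*(I)$. Both bounds are as required.

\emph{Step 4. The terms $A_2$ and $A_3$.} For $t\le T$ and $j\ge0$,
\[
\|k(t,\cdot)\|_{L^2(j,j+1)}\lec t^{-3/4}e^{-2j},\qquad\int_0^Tk(t,z)\,dt\lec e^{-2z}.
\]
If $r\le1$, then $A_3=0$. The Cauchy-Schwarz inequality in $y_3$ and Young's inequality in $y'$ give
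\[
r^{-2}\|A_2\|_{L^2(I)}\lec r^{1/2}t^{-3/4}\sum_y\jb{x_I-y}^{-10}E(y)^{1/2}.
\]
As $(T^{1/4}E)^{1/2}\le\beta$, this completes the proof of \eqref{near}. If $r\ge2$, then
\[
\int_0^T\sup_{3Q}(A_2+A_3)\,dt\lec\sum_{y_3\ge0}\Bigl\langle\frac{x_Q-y}r\Bigr\rangle^{-20}e^{-y_3}\,r^{1/3}\bigl(T^{1/4}E(y)\bigr)^{1/2}.
\]
We bound $r^{1/3}(T^{1/4}E)^{1/2}\le r^{-1/6}\kappa^{-1}E+r^{5/6}\kappa T^{1/4}$. The first term contributes $O(r^{-1/6}\beta^*(Q))$. The weights in the sum add up to $O(r^2)$, so the second term contributes $O(r^{17/6}\kappa T^{1/4})$. This is $O(r^{-1/6}\beta(Q))$, and \eqref{far} follows.
\end{proof}

\section{Networks and a transport estimate}\label{sec03}

Fix $n\ge0$. No constant in this section depends on $n$. Two points of $\ZZ^3$ are neighbors if their $\ell^\infty$ distance is $1$, and we use the convention $1/0=\infty$.

\begin{Definition}\label{D03}
A network is a pair $S=(\Phi,\lambda)$ of non-negative, finitely supported functions on $\ZZ^3$ such that every $y$ with $\Phi(y)>0$ satisfies one of the conditions
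\[
\text{\rm(a)}\ \ y=0\ \text{ and }\ \frac1{\Phi(0)}\ge\frac{4^n}{\lambda(0)},\qquad\qquad
\text{\rm(b)}\ \ \frac1{\Phi(y)}\ge\frac1{\Phi(y')}+\frac1{\lambda(y)}\ \text{ for some neighbor }y'.
\]
Its cost is $|S|=\sum_y\lambda(y)$. A network $S'=(\Phi',\lambda')$ extends $S$ if $\Phi'\ge\Phi$ and $\lambda'\ge\lambda$. For $a\colon\ZZ^3\to[0,\infty)$ we set
\[
[a]=\sup_{|S|\le1}\sum_y\Phi(y)a(y).
\]
\end{Definition}

Positive multiples of networks are networks, and $\Phi\le\lambda$. Hence $[\,\cdot\,]$ is monotone, homogeneous, and subadditive, with $[a]\le\sup a$. The networks of cost $1$ supported in a given finite set form a compact set.

\begin{Lemma}[Extensions]\label{L03}
Let $S$ be a network, $\Phi(x)>0$, and $\theta>0$.
\begin{enumerate}
\item For $y\in\ZZ^3$ there is an extension with $1/\Phi'(y)\le1/\Phi(x)+\theta$ and $|S'|-|S|\le|x-y|^2/\theta$.
\item For $Q\in\DD$ there is an extension with $1/\Phi'\le1/\Phi(x)+\theta$ on $Q$ and $|S'|-|S|\lec(\ell(Q)^3+\dist(x,Q)^2)/\theta$.
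\end{enumerate}
If $Q$ and the support of $S$ lie in a box, the extension in {\rm(2)} is supported in that box.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L03}]
For (1), join $x$ to $y$ by neighbors $x=y_0,\dots,y_N=y$, monotone in each coordinate, with $N=|x-y|_\infty$. For $j\ge1$, add $N/\theta$ to $\lambda(y_j)$, and raise $\Phi(y_j)$ to $(1/\Phi(x)+j\theta/N)^{-1}$ if it is smaller.

For (2), use (1) to join $x$ to $x_Q$ with increment $c\theta$. Then, in order of decreasing size, join the corner of each dyadic subcube $P\subsetneq Q$ to the corner of its parent, with increment $c\theta\ell(P)^{-1/2}$. For small $c$, the increments along any chain add up to at most $\theta$. The subcubes of side $r$ cost $O(\ell(Q)^3r^{-1/2}/\theta)$ in total, which is summable over $r\ge1$.
\end{proof}

\begin{Lemma}[Equivalence of norms]\label{L04}
If $f\in L^2_\loc(\RR^3)$ and $a(y)=\int_{I_y}|f|^2$, then $[a]\lec\|f\|_{Y_n}^2\lec[a]$.
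\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L04}]
\emph{Step 1. Reduction of the first bound to a tree.} Let $S$ be a network with $\Phi\not\equiv0$, and set $\mu=\Phi^2a$. By Definition~\ref{D02} and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\sum_y\Phi a\le\|f\|_{Y_n}\sum_{Q\in\QQ_n}\ell(Q)\mu(Q)^{1/2}.
\end{equation}
To each $y\ne0$ in $\supp\Phi$ assign a parent $y'$ as in (b). Since $\Phi(y')>\Phi(y)$, this makes $\supp\Phi$ a tree rooted at $0$, where (a) must hold. Append a chain of $2^n-1$ further ancestors of $0$, all located at $0$ and carrying no $\mu$-mass. Give these vertices and $0$ the price $\lambda_v=2^{-n}\lambda(0)$, and give the other vertices the price $\lambda_v=\lambda(v)$. Write $y\preceq v$ if $v$ is $y$ or an ancestor of $y$. Then
\[
\sum_v\lambda_v\le|S|,\qquad\sum_{v\succeq y}\frac1{\lambda_v}\le\frac1{\Phi(y)}\quad(y\in\supp\Phi).
\]
Let $m(v)=\sum_{y\preceq v}\mu(y)$. Let $m_h(v)$ be the part of this sum over those $y$ whose tree distance to $v$ is in $[h,2h)$, for $h=1,2,4,\dots$.

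If $Q\in\QQ_n$ has side $2h$, then either $2h\le2^n$ or $|y|_\infty\ge2h$ on $Q$. In both cases every $y\in Q\cap\supp\Phi$ has ancestors at all distances less than $2h$. Exactly one of those at distance in $[h,2h)$ has its depth in a prescribed residue class modulo $h$. The points counted in $m_h(v)$ meet at most $27$ cubes of side $2h$. Using the subadditivity of the square root and summing over the $h$ residue classes, we get $h\sum_{\ell(Q)=2h}\mu(Q)^{1/2}\lec\sum_vm_h(v)^{1/2}$. Including the unit cubes,
\begin{equation}\label{tree1}
\sum_{Q\in\QQ_n}\ell(Q)\mu(Q)^{1/2}\lec\sum_vm(v)^{1/2}+\sum_v\sum_hm_h(v)^{1/2}.
\end{equation}

\emph{Step 2. The last term in \eqref{tree1} is bounded by the preceding one.} For $j\in\ZZ$, a vertex in $\{2^j\le m<2^{j+1}\}$ has at most one child in this set. So the set is a disjoint union of maximal chains. Let $P$ be one of them, let $w$ be its vertex closest to the root, and put
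\[
L=2^{-j}\sum_{v\preceq w}m(v)=2^{-j}\sum_{y\preceq w}\mu(y)\bigl(1+\dist_{\rm tree}(y,w)\bigr).
\]
Then $|P|\le L$, and $hm_h(v)\le2^jL$ for $v\in P$. Also $\sum_{v\in P}m_h(v)\le2^{j+1}h$, since each $y$ is counted at most $h$ times. Hence
\[
\sum_{v\in P}m_h(v)^{1/2}\lec2^{j/2}L\min\{(h/L)^{1/2},(L/h)^{1/2}\},
\]
and the sum over $h$ is $O(2^{-j/2}\sum_{v\preceq w}m(v))$. For each $j$, a given vertex $v$ satisfies $v\preceq w$ for at most one chain, and only if $2^{j+1}>m(v)$. Summing over all chains thus gives $O(\sum_vm(v)^{1/2})$, as claimed. Finally,
\[
\sum_vm(v)^{1/2}\le\Bigl(\sum_v\lambda_v\Bigr)^{1/2}\Bigl(\sum_y\mu(y)\sum_{v\succeq y}\frac1{\lambda_v}\Bigr)^{1/2}\le|S|^{1/2}\Bigl(\sum_y\Phi a\Bigr)^{1/2}.
\]
With \eqref{CS} and \eqref{tree1}, this proves $[a]\lec\|f\|_{Y_n}^2$.

\emph{Step 3. The second bound.} Let $g\in L^2$ have compact support. Now set $\mu(y)=\int_{I_y}|g|^2$ and $\|g\|_*=\sum_{Q\in\QQ_n}\ell(Q)\mu(Q)^{1/2}$. A maximal cube $Q$ of $\QQ_n$ satisfies $\ell(Q)\ge2^n$ and $|x_Q|\lec\ell(Q)$. Start with the network supported at $0$ with
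\[
\lambda(0)=2^n\sum_{Q\text{ maximal}}\mu(Q)^{1/2},\qquad\Phi(0)=4^{-n}\lambda(0).
\]
For each $Q\in\QQ_n$ with $\mu(Q)>0$, in order of decreasing size, apply Lemma~\ref{L03}(1) with $\theta=\ell(Q)\mu(Q)^{-1/2}$. It joins $x_Q$ to the corner of the parent of $Q$, or to $0$ if $Q$ is maximal. The resulting network has $|S|\lec\|g\|_*$, and $1/\Phi(y)\lec\sum_{Q\ni y}\ell(Q)\mu(Q)^{-1/2}$ on $\supp\mu$. Hence $\sum_y\mu/\Phi\lec\|g\|_*$, and
\[
\int|f||g|\le\Bigl(\sum_y\Phi a\Bigr)^{1/2}\Bigl(\sum_y\frac\mu\Phi\Bigr)^{1/2}\lec[a]^{1/2}\|g\|_* .
\]
The map $g\mapsto(\ell(Q)g|_Q)_Q$ is an isometry into the $\ell^1$ sum of the spaces $L^2(Q)$. The Hahn-Banach theorem now gives $|f|=\sum_Qf_Q$ with $\|f_Q\|_{L^2}\lec[a]^{1/2}\ell(Q)$.
\end{proof}

For $Q\in\DD$, a network $S$, and $a\ge0$, define
\[
\Psi_S(Q)=\min\Bigl\{\ell(Q)^3\max_{5Q}\Phi,\ \lambda(5Q)\Bigr\},\qquad O_Q(\Phi,a)=\inf_{c\in\RR}\sum_{y\in5Q}|\Phi(y)-c|\,a(y)^{1/2}.
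\]
The quantity $O_Q$ will bound the energy flux at scale $\ell(Q)$. The next two lemmas show that $\Psi_S$ can be summed, and that it dominates $O_Q$ when $S$ cannot be profitably extended.

\begin{Lemma}\label{L05}
For every $r\ge1$ we have $\sum_{\ell(Q)=r}r^{-3}\Psi_S(Q)a^*(Q)\lec[a]\,|S|$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L05}]
Fix $m\in\ZZ^3$. For each $Q$ with $\Psi_S(Q)>0$, let $x$ be a maximum point of $\Phi$ in $5Q$. Apply Lemma~\ref{L03}(2) to $x$ and $Q+rm$, with $\theta=r^3/\Psi_S(Q)\ge1/\Phi(x)$. This gives $\Phi'\ge\frac12r^{-3}\Psi_S(Q)$ on $Q+rm$, at a cost $O(\jb m^2\Psi_S(Q))$. Since $\sum_{\ell(Q)=r}\Psi_S(Q)\le125|S|$, making all these extensions yields
\[
\sum_{\ell(Q)=r}r^{-3}\Psi_S(Q)a(Q+rm)\lec\jb m^2[a]\,|S|.
\]
Multiply by $\jb m^{-10}$ and sum over $m$.
\end{proof}

\begin{Lemma}\label{L06}
Let $K>0$, let $X=[-2^N,2^N)^3$ with $N\ge0$, and suppose that $0\le a\le K^2$ outside $X$. Let $S$ be a network supported in $X$ such that
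\begin{equation}\label{stable}
\sum_y(\Phi'-\Phi)a\le K^2(|S'|-|S|)
\end{equation}
for all extensions $S'$ supported in $X$. If $\tilde a^{1/2}\le a^{1/2}+K$, then, with an absolute constant $C_1$,
\[
O_Q(\Phi,\tilde a)\le C_1K\log_2(2\ell(Q))\,\Psi_S(Q)\qquad\text{for all }Q\in\DD .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L06}]
We first take $c=0$. If $\Phi(y)>0$, we may double $\lambda(y)$ and lower $1/\Phi(y)$ by $1/(2\lambda(y))$. This raises $\Phi(y)$ by at least $\Phi(y)^2/(2\lambda(y))$, so \eqref{stable} gives $\Phi a^{1/2}\le\sqrt2K\lambda$. Since $\Phi\le\lambda$, we obtain $O_Q(\Phi,\tilde a)\le3K\lambda(5Q)$.

Next we take $c=\max_{5Q}\Phi$. Consider the cubes $P\in\DD$ contained in $5Q$ with $\ell(P)\le\ell(Q)$. Let $\hat P$ be the parent of $P$, or $\hat P=5Q$ if $\ell(P)=\ell(Q)$. Write $c_P=\max_P\Phi$. We claim that
\begin{equation}\label{reroute}
(c_{\hat P}-c_P)\,a(P)^{1/2}\lec Kc_{\hat P}\,\ell(P)^{3/2}.
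\end{equation}
We may assume that $\tau=(c_{\hat P}-c_P)/(2c_{\hat P})>0$. The set $P\cap X$ is empty or a dyadic cube. In the latter case, apply Lemma~\ref{L03}(2) to it and to a maximum point of $\Phi$ in $\hat P$, with $\theta=\tau/c_{\hat P}$. Then $\Phi'\ge(1-\tau)c_{\hat P}\ge\Phi+\tau c_{\hat P}$ on $P\cap X$. By \eqref{stable}, $\tau^2a(P\cap X)\lec K^2\ell(P)^3$. Since $a(P\setminus X)\le K^2\ell(P)^3$, the claim follows.

Now $c-\Phi(y)=\sum_{P\ni y}(c_{\hat P}-c_P)$ for $y\in5Q$. By the Cauchy-Schwarz inequality and \eqref{reroute},
\[
\sum_{y\in5Q}(c-\Phi)a^{1/2}\le\sum_P(c_{\hat P}-c_P)\ell(P)^{3/2}a(P)^{1/2}\lec Kc\,\ell(Q)^3\log_2(2\ell(Q)).
\]
Replacing $a$ by $\tilde a$ adds at most $125Kc\,\ell(Q)^3$.
\end{proof}

\begin{Proposition}[Transport estimate]\label{P01}
Let $\EE\in C([0,T];\ell^1(\ZZ^3))$, $b(Q,t)$, and $\beta(y)$ be non-negative, with $[\beta]<\infty$. Assume that
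\begin{equation}\label{flux}
\sum_y\Phi(y)\bigl(\EE(y,t_2)-\EE(y,t_1)\bigr)\le\int_{t_1}^{t_2}\sum_{Q\in\DD}b(Q,t)\,O_Q(\Phi,\EE(t))\,dt
\end{equation}
for all finitely supported $\Phi\ge0$ and $0\le t_1<t_2\le T$, and that
\begin{equation}\label{budget}
\int_0^Tb(Q,t)\,dt\le\ell(Q)^{-19/6}\beta^*(Q).
\end{equation}
Then $A=\sup_{t\le T}[\EE(t)]^{1/2}$ satisfies $A^2\le[\EE(0)]+C(A+[\beta])[\beta]$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P01}]
We may assume that $A>0$. Set
\[
\Theta_t(S)=\sum_{Q\in\DD}\log_2(2\ell(Q))\,\Psi_S(Q)\int_t^Tb(Q,s)\,ds .
\]
By \eqref{budget} and Lemma~\ref{L05}, we have $\Theta_t(S)\le B|S|$ with $B=C[\beta]$. Moreover, the sum over the side-lengths converges uniformly for $|S|\le1$. Let $K=A+C_1B$ and
\[
J_t(S)=\sum_y\Phi(y)\EE(y,t)+C_1K\Theta_t(S).
\]
Then $J_t(S)\le(A^2+C_1KB)|S|\le K^2|S|$.

By the continuity of $\EE$ in $\ell^1$, we have $\EE\le K^2$ outside $X$ at all times, for every sufficiently large box $X$ as in Lemma~\ref{L06}. Also, there is $h>0$ such that $\EE(y,s)^{1/2}\le\EE(y,t)^{1/2}+K$ whenever $|s-t|\le h$. Let $V(t)\le K^2$ be the maximum of $J_t$ over networks of cost $1$ supported in $X$.

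Fix $t$ and a maximizer $S$. The functional $\Theta_t$ does not decrease under extension, and $J_t$ is homogeneous of degree one. So every extension $S'$ supported in $X$ satisfies
\[
\sum_y(\Phi'-\Phi)\EE(t)\le J_t(S')-J_t(S)\le V(t)(|S'|-1)\le K^2(|S'|-|S|).
\]
Thus Lemma~\ref{L06} applies with $a=\EE(t)$ and $\tilde a=\EE(s)$ for $|s-t|\le h$. If $t-h\le t'\le t$, then \eqref{flux} gives
\[
\sum_y\Phi\bigl(\EE(t)-\EE(t')\bigr)\le C_1K\bigl(\Theta_{t'}(S)-\Theta_t(S)\bigr).
\]
This means that $V(t)=J_t(S)\le J_{t'}(S)\le V(t')$. Hence $V$ is nonincreasing, and $V(t)\le V(0)\le[\EE(0)]+C_1KB$. Letting $X$ exhaust $\ZZ^3$, we get $[\EE(t)]\le[\EE(0)]+C_1KB$.
\end{proof}

\section{A priori bound}\label{sec04}

\begin{proof}[Proof of Theorem~\ref{T02}]
Fix $0\le\zeta\in C_c^\infty((-1,2)^3)$, positive on $[0,1]^3$, such that the translates $\zeta_y=\zeta(\cdot-y)$, $y\in\ZZ^3$, sum to $1$. Like every non-negative test function, $\zeta$ satisfies $|\na\zeta|^2\lec\zeta$. Set
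\[
\EE(y,t)=\int|u(t)|^2\zeta_y+2\int_0^t\!\!\int|\na u|^2\zeta_y .
\]
Then $\EE\in C([0,\infty);\ell^1)$. We verify the hypotheses of Proposition~\ref{P01} for $T\le1$.

Let $\Phi\ge0$ be finitely supported and $\phi=\sum_y\Phi(y)\zeta_y$. By \eqref{reg} and Lemma~\ref{L01},
\[
\frac d{dt}\sum_y\Phi\EE=\int\bigl(|u|^2v-\na|u|^2+2p_1u\bigr)\cdot\na\phi+2\sum_{r\ge2}\int p_r\,u\cdot\na\phi .
\]
On a unit cube $I$ we have $\na\phi=\sum_{y\in5I}(\Phi(y)-c)\na\zeta_y$ for any constant $c$. Moreover $\|u\na\zeta_y\|_{L^2}\lec\EE(y,t)^{1/2}$. So the part of the first integral over $I$ is at most $b(I,t)O_I(\Phi,\EE(t))$, where
\[
b(I,t)=C\bigl\||u||v|+|\na u|+|p_1|\bigr\|_{L^2(I\cap\Omega)}.
\]
For $\ell(Q)=r\ge2$, let $\zeta_Q=\zeta((\cdot-x_Q)/r)$. These functions are supported in $3Q$ and sum to $1$. For any $c$,
\[
\int\zeta_Qp_r\,u\cdot\na\phi=-\int(\phi-c)\,u\cdot\na(\zeta_Qp_r).
\]
On $3Q$ we have $\phi-c=\sum_{y\in5Q}(\Phi(y)-c)\zeta_y$, and $\int\zeta_y|u|\lec\EE(y,t)^{1/2}$. So twice this integral is at most $b(Q,t)O_Q(\Phi,\EE(t))$, where
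\[
b(Q,t)=C\sup_{3Q\cap\Omega}\bigl(|\na p_r|+r^{-1}|p_r|\bigr).
\]
This proves \eqref{flux}. Condition \eqref{budget} holds with a constant multiple of the function $\beta$ in \eqref{beta}. Indeed, it follows from Lemma~\ref{L02}, from \eqref{hardy}, and from $\int_0^T\|\na u\|_{L^2(I_y)}\,dt\le(TE(y))^{1/2}\le\beta(y)$.

Let $A=A(T)=\sup_{t\le T}[\EE(t)]^{1/2}$, and assume $u_0\ne0$. Since $E\lec\EE(0)+\EE(T)+\int_0^T\EE\,dt$, we have $[E]\lec A^2$. Choosing $\kappa=\min\{1,AT^{-1/8}\}$ gives
\[
[\beta]\le\kappa^{-1}[E]+\kappa T^{1/4}\lec A^2+T^{1/8}A .
\]
By Proposition~\ref{P01}, whenever $T\le1$ and $A(T)\le1$,
\begin{equation}\label{boot}
A(T)^2\le A(0)^2+C\bigl(A(T)+T^{1/8}\bigr)A(T)^2 .
\end{equation}
Next, $\EE(y,0)\lec a^*(I_y)$ for $a(y)=\int_{I_y}|u_0|^2$, and $\Phi(y)\le\Psi_S(I_y)$. Lemmas~\ref{L05} and~\ref{L04} therefore give $A(0)\lec\|u_0\|_{Y_n}$. The function $A$ is continuous, because $[a]\le\sup a$. If $\epsilon_0$ and $T_0$ are small, then \eqref{boot} and a continuity argument yield $A(T_0)\le2A(0)$. Finally, $\NN_{n,T_0}(u)\lec A(T_0)$ by Lemma~\ref{L04}.
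\end{proof}

\section{Stability}\label{sec05}

\begin{Proposition}\label{P02}
Let $u^{(k)}$ solve \eqref{reg} with parameters $\epsilon_k\to0$ and data $u_0^{(k)}\to u_0$ in $L^2_\loc(\overline\Omega)$. If $\sup_k\NN_{0,T}(u^{(k)})<\infty$, then a subsequence converges in $L^2(0,T;L^2_\loc(\overline\Omega))$ to a local energy solution of class $Y$ on $[0,T]$ with data $u_0$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P02}]
Take $\kappa=1$ in \eqref{beta}. By \eqref{growth}, we have $\beta(B_\rho)\lec\rho^3$ for $\rho\ge1$, uniformly in $k$. Lemma~\ref{L02} then shows that, for each $\rho$, the terms $p^{(k)}_{\harm,r}$ with $r\le1$ are $O(r^{1/2})$ in $L^1(0,T;L^2(B_\rho\cap\Omega))$. The terms of \eqref{expansion} with $r\ge2$ are $O(r^{-1/6})$ in the same space. So $p^{(k)}$, normalized by \eqref{expansion}, is bounded there, and $\p_tu^{(k)}$ is bounded in $L^1(0,T;H^{-1}(B_\rho\cap\Omega))$.

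By the Aubin-Lions-Simon lemma \cite{Si}, along a subsequence $u^{(k)}\to u$ in $L^2_tL^2_\loc$, and in $L^2_\loc$ for a.e.\ $t$, while $\na u^{(k)}\rightharpoonup\na u$. By interpolation, $u^{(k)}$ and $v^{(k)}$ converge to $u$ in $L^3_tL^3_\loc$ and in $L^2_tL^4_\loc$. Thus $F^{(k)}\to F=u\otimes u$ in $L^1_tL^2_\loc$, and each $p^{(k)}_{\Helm,r}$ converges.

For the harmonic pressure, fix $r$ and use \eqref{A123} and \eqref{hint} with $\Lambda=0$. They give
\[
\int_0^T\sup_{B_\rho\cap\Omega}|p^{(k)}_{\harm,r}-p_{\harm,r}|\,dt\lec_{r,\rho}\int_\Omega\jb y^{-20}\Bigl(|u_0^{(k)}-u_0|+\int_0^T(1+y_3^{-1})|F^{(k)}-F|\,dt\Bigr)dy .
\]
By \eqref{hardy}, the integral of $(1+y_3^{-2})|F^{(k)}-F|$ over $B_R\times(0,T)$ is $O(R^3)$, uniformly in $k$. So the right side tends to zero, by the Cauchy-Schwarz inequality on bounded sets and the decay of the weight elsewhere. With the uniform bounds on the tails of the series, we conclude that $p^{(k)}\to p$ in $L^1_tL^2_\loc$, where $p$ is given by \eqref{expansion}.

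We can now pass to the limit in the equation, including the initial condition. This gives (1), (2), (5), and (6) of Definition~\ref{D01}, with $u(0)=u_0$. Since $u^{(k)}$ is bounded in $L^\infty_tL^2_\loc$ and converges for a.e.\ $t$, we have $p^{(k)}u^{(k)}\to pu$ in $L^1_tL^1_\loc$. Hence the local energy equality for \eqref{reg} yields (4), as well as its version starting at time $0$. The latter gives $\limsup_{t\to0}\int|u(t)|^2\phi\le\int|u_0|^2\phi$ for $0\le\phi\in C_c^\infty(\overline\Omega)$, which together with (5) implies (3). Finally, $\NN_{0,T}(u)<\infty$ by Lemma~\ref{L04} and the lower semicontinuity of $[\,\cdot\,]$.
\end{proof}

\section{Existence}\label{sec06}

We need two facts about $Y$. For $L=2^j$ with $j\in\ZZ$, we write $f^L(x)=Lf(Lx)$ and $u^L(x,t)=Lu(Lx,L^2t)$.

\begin{Lemma}\label{L07}
We have $\lim_{n\to\infty}\|f\|_{Y_n}\le d(f)$ for $f\in Y$. Also, $\|f^L\|_{Y_{n-j}}\lec\max\{L,L^{1/2}\}\|f\|_{Y_n}$ for $n\ge\max\{j,0\}$.
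\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L07}]
If $g$ has compact support, then $\|g\|_{Y_n}\le2^{-n}\|g\|_{L^2}$ for large $n$. This gives the first claim. For the second, let $f_Q$ and $M$ be as in Definition~\ref{D02}. If $\ell(Q)\ge L$, then $Q/L\in\QQ_{n-j}$ and $\|f_Q^L\|_{L^2}\le L^{1/2}M\ell(Q/L)$. If $L>1$, we group the smaller cubes inside each dyadic cube of side $L$. The sum of their pieces has $L^2$ norm at most $M\sum_{r<L}r(L/r)^{3/2}\lec ML^{3/2}$, which becomes $O(ML)$ after rescaling.
\end{proof}

\begin{Lemma}\label{L08}
Let $u_0\in Y$ be divergence-free. There are divergence-free $u_0^{(k)}\in C_c^\infty(\Omega)$ converging to $u_0$ in $L^2_\loc(\overline\Omega)$ such that $\|u_0^{(k)}\|_{Y_n}\le C\|u_0\|_{Y_n}+1/k$ for $n\le k$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L08}]
Let $\chi_k=\chi_0(\cdot/2^k)$, where $\chi_0\in C_c^\infty((-2,2)^3;[0,1])$ equals $1$ on $[-1,1]^3$. Let $Z=[-2^{k+1},2^{k+1})^3\setminus[-2^k,2^k)^3$. The function $u_0\cdot\na\chi_k$ has mean zero on $Z\cap\Omega$, which is a finite union of boxes. Bogovskii's formula \cite[Section~III.3]{Ga} gives $w$, in $H^1_0$ of the interior of $Z\cap\Omega$, with $\na\cdot w=u_0\cdot\na\chi_k$ and
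\[
|w|\le1_Z\,K*(|u_0|1_Z),\qquad K(x)=C2^{-k}|x|^{-2}1_{\{|x|\le2^{k+3}\}} .
\]
Note that $\|K\|_{L^1}\lec1$.

For $n\le k$, the cubes of $\QQ_n$ that meet $Z$ are exactly the dyadic cubes contained in $Z$. Take a decomposition of $u_0$ as in Definition~\ref{D02}, and let $g_r$ be the sum of the $|f_Q|$ over $Q\subset Z$ with $\ell(Q)=r$. By Minkowski's inequality, $\|K*g_r\|_{L^2(Q)}\lec Mr$ for every cube $Q$ of side $r$. Hence $\|w\|_{Y_n}\lec\|u_0\|_{Y_n}$.

The field $\chi_ku_0-w$ is divergence-free and in $L^2$. So it is within $1/k$ in $L^2$ of a divergence-free $u_0^{(k)}\in C_c^\infty(\Omega)$. It remains to note that $\|\cdot\|_{Y_n}\le\|\cdot\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}]
Let $u^{(k)}$ solve \eqref{reg} with the data of Lemma~\ref{L08} and $\epsilon_k\to0$. Let $L=2^j$ satisfy $\max\{L,L^{1/2}\}\,d(u_0)\le c_0$, where $c_0$ is a small absolute constant. By Lemmas~\ref{L07} and~\ref{L08}, there is $n\ge\max\{j,0\}$ such that $\|(u_0^{(k)})^L\|_{Y_{n-j}}\le\epsilon_0$ for all large $k$. The rescaled field $(u^{(k)})^L$ solves \eqref{reg} with parameter $\epsilon_k/L$, so Theorem~\ref{T02} applies to it for large $k$. Scaling back with Lemma~\ref{L07}, we get
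\[
\limsup_{k\to\infty}\NN_{0,T_0L^2}(u^{(k)})<\infty .
\]
Proposition~\ref{P02} now gives a solution on $[0,T_0L^2]$. If $d(u_0)>0$, we take the largest admissible $L$. If $d(u_0)=0$, then every $L$ is admissible, and a diagonal argument gives a global solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C01}]
Let $\mathcal L(x)$ be the integral in \eqref{osgood}, and set
\[
\theta(x)=\sum_{Q\in\QQ_0,\ x\in Q}\frac{\ell(Q)}{\|u_0\|_{L^2(Q)}} .
\]
This is finite for a.e.\ $x$ with $u_0(x)\ne0$. If $1\le r\le|x|/2$, then the dyadic cube of side $r$ containing $x$ belongs to $\QQ_0$ and lies in $B(x,2r)$. Its term is at least $\frac12\int_{2r}^{4r}\|u_0\|_{L^2(B(x,s))}^{-1}\,ds$. Thus $\theta\ge\mathcal L/2$ for $|x|\ge2$.

For $f=u_01_{\{|x|\ge\rho\}}$, put $f_Q=|f|1_Q\,\ell(Q)/(\theta\|u_0\|_{L^2(Q)})$. These functions sum to $|f|$, and so $\|f\|_Y\le2/\inf_{|x|\ge\rho}\mathcal L(x)$. This tends to $0$ as $\rho\to\infty$. Hence $u_0\in\mathring Y$, and Theorem~\ref{T01} applies.
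\end{proof}

\section{Nonexistence without decay}\label{sec07}

In this section $\Omega=\RR^3$ and $s=|x'|$. We recall the following facts \cite{LMNP,FS,GS1}. Suppose that $U_0$ is the Biot-Savart field of the vorticity $\gamma_0\,e_3\times x$, where $0\le\gamma_0\in C_c^\infty$ is axisymmetric. Then \eqref{NSE} has a global smooth solution $U$ of finite energy, bounded with its derivatives on finite time intervals. Its vorticity is $\omega=\gamma\,e_3\times x$, where $\gamma\ge0$ is axisymmetric and decays rapidly in $x$. The norms $\|\gamma\|_{L^1}$ and $\|\gamma\|_{L^\infty}$ do not increase, and $\int s^2\gamma\,dx$ is conserved.

We need to know that such a ring travels a distance proportional to its Reynolds number. We get this from a localized form of the classical formula for the motion of the center of a ring \cite[Chapter~VII]{La}, together with the next lemma. Precise descriptions of the motion of thin rings are given in \cite{GS2,GJZ}.

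\begin{Lemma}\label{L09}
For $U$ as above, $\int(3U_3^2-|U|^2)\ge\frac12\int|U|^2$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L09}]
Since $\hat\omega(\xi)$ is parallel to $e_3\times\xi$, we have $2|\hat U_3|^2-|\hat U|^2=(|\xi|^{-2}-2\xi_3^2|\xi|^{-4})|\hat\omega|^2$. The kernel of this multiplier is $x_3^2/(4\pi|x|^3)$. Thus
\[
\int(2U_3^2-|U|^2)=\frac1{4\pi}\iint\frac{(x_3-y_3)^2}{|x-y|^3}\,|x'||y'|\gamma(x)\gamma(y)\cos\vartheta\,dx\,dy ,
\]
where $\vartheta$ is the angle between $x'$ and $y'$. The kernel is nondecreasing in $\cos\vartheta$, so the integral over $\vartheta$ is non-negative. Hence $\int U_3^2\ge\frac12\int|U|^2$.
\end{proof}

\begin{Lemma}[Weak-strong stability]\label{L10}
Let $U$ be as above, and let $u$ be a local energy solution of class $Y$ on $[0,T]$. Set $N=1+\NN_{0,T}(u)+\sup_{t\le T}\|U\|_{W^{1,\infty}}$ and
\[
\alpha(t)=\sup_{\rho\ge1}\rho^{-3}\int_{B_\rho}|u(t)-U(t)|^2 .
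\]
Then $\alpha(t)\le Ce^{CN^4t}\alpha(0)$ for $t\le T$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L10}]
Let $w=u-U$ and $\eta(t)=\sup_{\rho\ge1}\rho^{-3}\int_0^t\int_{B_\rho}|\na w|^2$. By \eqref{growth}, $\alpha$ and $\eta$ are bounded. Let $\pi$ be the difference of the pressures. Since $U$ is smooth, the local energy inequality for $u$ gives, for a standard cutoff $\phi$ between $B_\rho$ and $B_{2\rho}$,
\[
\int|w(t)|^2\phi+2\int_0^t\!\!\int|\na w|^2\phi\le\int|w(0)|^2\phi+\int_0^t\!\!\int\Bigl(|w|^2(\Delta\phi+2|\na U|\phi)+(|w|^2u+2\pi w)\cdot\na\phi\Bigr).
\]
Put $G=u\otimes w+w\otimes U$. By \eqref{expansion}, on $B_{2\rho}$ we have $\pi=\pi_1+\pi_2$ up to a function of time. Here $\pi_1=R_iR_j(G_{ij}1_{B_{4\rho}})$, with $R_i$ the Riesz transforms, and by \eqref{growth},
\[
|\pi_2|\lec\rho\int_{|y|>4\rho}|G||y|^{-4}\,dy\lec N\alpha^{1/2}.
\]
So the term with $\pi_2$ is $O(N\rho^3\alpha)$ at each time.

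The operator $R_iR_j$ is bounded for the norm $(\sum_y\|\cdot\|_{L^{4/3}(I_y)}^2)^{1/2}$. Indeed, its high-frequency part is bounded on $L^{4/3}$ and has a rapidly decaying kernel. Its low-frequency part factors through $L^2$ by two convolutions with Schwartz functions. By \eqref{growth}, $\|G\|_{L^{4/3}(I_y)}\lec N\rho\|w\|_{L^4(I_y)}$ if $I_y\subset B_{6\rho}$. Therefore, for any $\tau\in(0,1)$,
\[
\frac1\rho\int_{B_{2\rho}}\bigl(|w|^2|u|+|\pi_1||w|\bigr)\lec N\sum_{I_y\subset B_{6\rho}}\|w\|_{L^4(I_y)}^2\le\int_{B_{6\rho}}\bigl(\tau|\na w|^2+C_\tau N^4|w|^2\bigr).
\]
Dividing by $\rho^3$ and taking suprema, we get $\alpha(t)+\eta(t)\le C\alpha(0)+C\tau\eta(t)+C_\tau N^4\int_0^t\alpha$. We fix a small $\tau$ and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T03}]
\emph{Step 1. The datum.} Fix a nonzero axisymmetric $0\le\gamma_*\in C_c^\infty(B_1)$, and let $V$ be the Biot-Savart field of $\gamma_*e_3\times x$. This vorticity has mean zero, so $V$ and its derivatives are $O(\jb x^{-3})$. For $\sigma\in(0,1)$ and a sequence with $R_1=1$ and $R_{j+1}\ge4R_j$, both chosen below, let
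\[
V_j(x)=R_jV(x+\sigma R_je_3),\qquad u_0=\sum_{j\ge1}V_j .
\]
We have $\|V_j\|_{L^2}\lec R_j$, and $|V_j|\lec_\sigma R_j^{-2}$ on $B_{\sigma R_j/2}$, with the same pointwise bound for derivatives. It follows that $u_0$ is smooth, and that for all $\rho>0$,
\begin{equation}\label{data}
\|u_0\|_{L^2(B_\rho)}\lec_\sigma\rho,\qquad\Bigl\|\sum_{j>k}V_j\Bigr\|_{L^2(B_\rho)}\lec_\sigma R_{k+1}^{-1/2}\rho^{3/2}.
\end{equation}

Let $U=U^{(k)}$ be the solution with data $\sum_{j\le k}V_j$, and write $R=R_k$. The quantities $\|\gamma\|_{L^1}$, $\|\gamma\|_{L^\infty}$, and $\int s^2\gamma$ are $O(R)$ at all times. Hence
\begin{equation}\label{vort}
\|\omega\|_{L^1}+\|\omega\|_{L^2}+\|U\|_{L^2}+\|U\|_{L^6}\lec R .
\end{equation}
Since $\|U(0)\|_{L^2}\ge\frac12R\|V\|_{L^2}$, the energy equality and \eqref{vort} give $T_1,c_1>0$, depending only on $V$, with
\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2\ge c_1R^2,\qquad0\le t\le T_1 .
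\end{equation}
Moreover, the energy stays near the axis:
\begin{equation}\label{axis}
\|U\|_{L^2(\{s\ge a\})}\lec Ra^{-1/2},\qquad a\ge1 .
\end{equation}
To see this, split $\omega$ at $s=a/2$ in the Biot-Savart law. The outer part has $L^{6/5}$ norm $O(Ra^{-2/3})$, and we use the Hardy-Littlewood-Sobolev inequality. For the inner part we use Minkowski's inequality and $\|\omega\|_{L^1}\lec R$.

Define
\[
\mathcal I(t)=-\int\jb x\,s^2\gamma\,dx\le0 .
\]
We have $\mathcal I(0)\ge-C_2\sigma R^2-CR$, where $C_2$ depends only on $V$. Fix $\sigma$ with $C_2\sigma<c_1T_1/8$. Then choose the sequence inductively so that
\[
R_{k+1}\ge4R_k^4\exp\bigl((k+N_k)^5\bigr),\qquad N_k=\sup_{t\le T_1}\|U^{(k)}\|_{W^{1,\infty}} .
\]

Suppose that $u$ is a local energy solution of class $Y$ on $[0,T_1]$ with data $u_0$. By Lemma~\ref{L10} and \eqref{data}, for large $k$,
\begin{equation}\label{close}
\sup_{t\le T_1}\|u-U^{(k)}\|_{L^2(B_{R_k})}\le1 .
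\end{equation}
Below, $\varepsilon\in(0,\sigma/4)$ is fixed and $\rho=\varepsilon R$. Constants may depend on $u$ but not on $\varepsilon$ or $k$, and $o(1)$ refers to $k\to\infty$, uniformly for $t\le T_1$.

\emph{Step 2. The energy cannot pass the origin.} Let $\Sigma_j=\{|x_3|\le j\rho\}$. We use \eqref{close} and the last bound in \eqref{growth} where $s\le\sqrt\rho$, and \eqref{axis} where $s\ge\sqrt\rho$. For large $k$ this gives $\|U\|_{L^2(\Sigma_3)}\lec\varepsilon R$. By interpolation with \eqref{vort}, $\|U\|_{L^4(\Sigma_3)}^2\lec\varepsilon^{1/2}R^2$. Splitting $U\otimes U$ at $\p\Sigma_3$, we find that the pressure $P$ of $U$ satisfies
\[
\|P\|_{L^2(\Sigma_2)}\lec\|U\|_{L^4(\Sigma_3)}^2+\rho^{-3/2}\|U\|_{L^2}^2\lec(\varepsilon^{1/2}+o(1))R^2 .
\]
Apply the local energy equality with a cutoff in $x_3$ that vanishes for $x_3\le-2\rho$ and equals $1$ for $x_3\ge-\rho$. The initial energy in $\{x_3\ge-2\rho\}$ is $o(R^2)$, because $2\rho<\sigma R/2$ and $R_{k-1}=o(R)$. The flux is bounded by
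\[
C\rho^{-2}R^2+C\rho^{-1}\|U\|_{L^2(\Sigma_2)}\bigl(\|U\|_{L^4(\Sigma_2)}^2+\|P\|_{L^2(\Sigma_2)}\bigr)\lec(\varepsilon^{1/2}+o(1))R^2 .
\]
With \eqref{axis}, we conclude that
\begin{equation}\label{trapped}
\int_{\RR^3\setminus\mathcal G}|U(t)|^2\lec(\varepsilon^{1/2}+o(1))R^2,\qquad\mathcal G=\{x_3\le-\rho,\ s\le\sqrt\rho\}.
\end{equation}

\emph{Step 3. The ring must move.} Let $\mathsf B=-\jb x\,e_3\times x$, so that $\mathcal I=\int\omega\cdot\mathsf B$. Let
\[
\mathsf A=\curl\mathsf B=-\Bigl(2\jb x+\frac{|x|^2}{\jb x}\Bigr)e_3+\frac{x_3}{\jb x}\,x .
\]
The vorticity equation gives
\[
\mathcal I'(t)=\int U\otimes U:\na\mathsf A+\int\omega\cdot\Delta\mathsf B .
\]
Both $\na\mathsf A$ and $\Delta\mathsf B$ are bounded, and $\na\mathsf A=3e_3\otimes e_3-\mathrm{Id}+o(1)$ uniformly on $\mathcal G$. By \eqref{vort}, \eqref{trapped}, Lemma~\ref{L09}, and \eqref{energy},
\[
\mathcal I'(t)\ge\Bigl(\frac{c_1}2-C\varepsilon^{1/2}-o(1)\Bigr)R^2\ge\frac{c_1}4R^2 ,
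\]
provided that $\varepsilon$ is small and then $k$ is large. Hence $\mathcal I(T_1)\ge c_1T_1R^2/8-CR>0$ for large $k$, which is a contradiction.

Finally, the class of solutions is invariant under dyadic rescaling. By \eqref{data}, the datum $u_0^L$ satisfies $\int_{B_\rho}|u_0^L|^2\le CL\rho^2$ for all $\rho>0$, and it has no solution of class $Y$ on $[0,T_1L^{-2}]$. We take the largest dyadic $L$ with $CL\le\delta$.
\end{proof}

\end{document}
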